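# A short proof of the final size theorem for epidemics on random networks with households

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Sirl and Trapman determined the probability and the expected relative size of a major SIR outbreak on a configuration network with households. We give a short, self-contained proof. It uses one forward exploration and one martingale estimate, which covers both the early and the macroscopic phase. The same proof gives convergence in probability of the relative size and requires only a finite mean degree.

## 1. The theorem and earlier proofs

### The model

There are $m$ households of $n$ individuals, with $n$ fixed and $m\to\infty$. The individuals own i.i.d. numbers of half-edges (their *degrees*), distributed as $D$, where $0<\mu=\mathbb E D<\infty$. The half-edges are paired uniformly at random. One is left over if their number is odd.

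The individuals $u$ have i.i.d. infectious periods $I_u$ with an arbitrary law. Given these, make the following choices independently of each other and of the pairing.

- Draw an arc from $u$ to each housemate with probability $1-e^{-\lambda_L I_u}$.
- Declare each half-edge of $u$ *open* with probability $1-e^{-\lambda_G I_u}$, and *closed* otherwise.

Put $p=1-\mathbb E e^{-\lambda_G I_u}$. A uniformly chosen individual, the *seed*, is infected. Infection passes along arcs, and from the owner of an open half-edge to the owner of its partner. This is the final outcome of the SIR epidemic as constructed in [1, §6]. Let $Z$ and $\hat Z$ be the numbers of individuals and of households ever infected.

Write $u\leadsto v$, and say that $u$ *reaches* $v$, if $u=v$ or a path of household arcs leads from $u$ to $v$. For an individual $v$ and a half-edge $g$, define:

- $T(v)$, the set of all half-edges owned by individuals who reach $v$;
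- $c(v)$, the number of open half-edges owned by individuals whom $v$ reaches;
- $c(g)$, the same number for the owner of $g$, not counting $g$ itself.

A *typical individual* is a uniform member of a single random household. For a *typical half-edge*, give a uniform member the size-biased degree law $k\,\mathbb P(D=k)/\mu$, generate everything else as usual, and choose one of that member's half-edges uniformly. Equivalently, for any function $\psi\ge0$ of a half-edge and its household,

$$
\mathbb E\,\psi(\text{typical half-edge})=\frac1{n\mu}\,\mathbb E\sum_{h\text{ in a random household}}\psi(h). \tag{1}
$$

For a typical individual $v$ and a typical half-edge $h$, put

$$
C=c(v),\qquad \tilde C=c(h),\qquad W=|T(v)|,\qquad \tilde W=|T(\text{owner of }h)|.
$$

Let $B\sim\mathrm{Bin}(W,p)$ and $\tilde B\sim\mathrm{Bin}(\tilde W-1,p)$. Write $f_X$ for the generating function of $X$, with $0^0=1$.

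In the *forward* branching process of [1], the ancestor has offspring law $C$ and all later individuals have offspring law $\tilde C$. Let $\hat Y$ be its total size, including the ancestor, and put

$$R_*=\mathbb E\tilde C\in[0,\infty],\qquad \rho=\mathbb P(\hat Y=\infty).$$

The *backward* process uses $B$ and $\tilde B$ instead. Its survival probability is $z=1-f_B(\xi)$, where $\xi$ is the least fixed point of $f_{\tilde B}$ in $[0,1]$.

Call an infinite degree sequence *regular* if its average tends to $\mu$ and every household degree vector $(d_1,\dots,d_n)$ has limiting frequency $\prod_i\mathbb P(D=d_i)$. Almost every degree sequence is regular.

**Theorem.** *The following hold conditionally on any regular degree sequence, and also unconditionally.*

**(a)** *$\mathbb P(\hat Z=K)\to\mathbb P(\hat Y=K)$ for every $K\ge1$.*

*Suppose that $R_*>1$. Let $\omega=\omega_m\to\infty$ with $\omega=o(m)$, for example $\omega=\log m$. Then:*

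**(b)** *$\mathbb P(\hat Z>\omega)\to\rho>0$.*

**(c)** *Given $\hat Z>\omega$, the proportion $Z/(mn)$ tends to $z$ in probability, and hence in mean.*

### Earlier proofs

Assuming $\operatorname{Var}D<\infty$, Ball, Sirl and Trapman [1, §§6.4–6.5] proved (a), (b) and the convergence of the expectation in (c), with $\omega=\log m$. They state their final size theorem for a more technical conditioning event, which we recover in Section 5.

Their proof has eleven lemmas. It follows the epidemic for order $\log\log m$ generations and then explores a susceptibility set backwards. That set is bounded below by a family of perturbed branching processes until it has linear size. I know of no other complete proof for this model. Ball, Britton and Sirl [2] point out, for a related model, that an argument from [3] upgrades convergence of the expectation to convergence in probability.

The closest other results are these.

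- **Constant infectious period.** The problem then becomes undirected percolation, treated for networks with communities in [4]. Short proofs of the undirected giant component theorem are due to Janson and Luczak [5], Bollobás and Riordan [6], and van der Hofstad [7]. Random periods make the problem directed, and in general $\rho\ne z$.
- **Directed graphs.** The criterion of van der Hofstad and Pandey [8] requires one to show that most vertices with large in- and out-components are joined. That is the main difficulty here.
- **No households.** Bohman and Picollelli [9] and Janson, Luczak and Windridge [10] treat exponential periods, the latter without a second moment assumption for the multigraph law of large numbers. Ball [11] treats general periods with bounded degrees, and notes that his method extends in principle to cliques. These proofs combine a fluid limit with a separate analysis of the early phase. Barbour and Reinert [12], also with bounded degrees, join a forward and a backward branching process.

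### What is new

The contribution is the proof, which rests on two simplifications.

1. Every individual and every half-edge gets a fixed *trigger set*. It stays untouched by the epidemic exactly until that set is hit. Households, directions and dependent transmissions thus reduce to a single linear recursion, equation (3).
2. We solve this recursion with error $o(k)$ after $k$ steps, rather than $o(m)$. One estimate then rules out all intermediate outbreak sizes and also locates the end of a major outbreak.

We need no backward exploration, bounding branching processes, branching process growth theorem, continuity of extinction probabilities, sprinkling or differential equations. In the proof of the theorem (Sections 2–4), the branching approximation is used for only a fixed number of steps.

Several ingredients are classical. Exploring edge by edge and counting unpaired half-edges follows Molloy and Reed [13] and [5]. The sets $T(v)$ come from the local susceptibility sets of Ball and Neal [14]. Product martingales are standard for epidemics (see [15]), and summing exponential bounds to exclude intermediate sizes appears in Karp [16].

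We use the strong law of large numbers, Scheffé's lemma, elementary facts about generating functions, and the Azuma–Hoeffding inequality. The last states that a martingale with increments bounded in absolute value by $b$ satisfies

$$\mathbb P(|M_k-M_0|>t)\le2e^{-t^2/(2kb^2)}.$$

"Whp" means with probability tending to one.

## 2. The exploration, and proof of (a)

Fix a regular degree sequence. The *type* of a household records its degrees, its arcs and which of its half-edges are open. There are countably many types. By the strong law, almost surely each type has limiting frequency equal to its probability in a random household.

Condition on such a sequence of types, so that only the seed and the pairing are random. Everything we prove is a limit of probabilities, so bounded convergence removes the conditioning on types, and then on degrees.

Let $L\sim mn\mu$ be the number of half-edges. We use two facts.

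- By (1) and Scheffé's lemma, a uniform individual or half-edge, together with the type of its household, converges in distribution to a typical one.
- Since $L/m$ converges, the largest total degree of a household is $o(m)$.

If $L$ is odd, add one closed half-edge with no owner, whose partner is the leftover one. This affects no limit, so we take $L$ even.

Begin by infecting everyone the seed reaches. Call an unpaired half-edge *active* if it is open and its owner is infected, and *dormant* otherwise. While there are active half-edges, repeat the following step.

> Take an oldest active half-edge and reveal its partner, the *receiver*. These two are now paired. Infect everyone reached by the receiver's owner.

Given the past, the receiver is uniform among the other unpaired half-edges. Let $A_k$ be the number of active half-edges after $k$ steps, and let $\tau=\min\{k:A_k=0\}$. Owners of paired half-edges are always infected. So at time $\tau$ we have found exactly the individuals infected by the epidemic. Also $\hat Z\le\tau+1$.

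**Proof of (a).** Take independent uniform half-edges $g_1,g_2,\dots$. At step $i$, use $g_i$ as the receiver if it is eligible, and otherwise choose uniformly among the eligible half-edges.

Fix $K$. Whp the seed and $g_1,\dots,g_K$ belong to $K+1$ distinct households. On this event each of the first $K\wedge\tau$ steps infects a new household, so $\hat Z=K$ exactly when $\tau=K-1$. Moreover,

$$
A_k=c(\text{seed})+\sum_{i=1}^k\bigl(c(g_i)-1\bigr)\qquad(k\le K\wedge\tau). \tag{2}
$$

The variables $c(\text{seed}),c(g_1),\dots,c(g_K)$ are independent and converge in distribution to $C,\tilde C_1,\dots,\tilde C_K$, where the $\tilde C_i$ are copies of $\tilde C$. The walk $C+\sum_{i\le k}(\tilde C_i-1)$ counts the individuals awaiting examination when the forward process is examined one individual at a time. It therefore first hits zero at time $\hat Y-1$. This proves (a). ∎

## 3. One estimate

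Call a susceptible individual *dormant* too. The *trigger set* of an individual $v$ is $T(v)$. The trigger set of a half-edge $h$ is

$$
T(h)=\begin{cases}T(\text{owner of }h)&\text{if }h\text{ is open},\\ \{h\}&\text{if }h\text{ is closed}.\end{cases}
$$

The *weight* of an individual or half-edge is the size of its trigger set. The reason for this definition is the following observation.

> If an individual or half-edge $a$ is dormant, then so is every half-edge in $T(a)$. At the next step, $a$ ceases to be dormant if and only if the receiver lies in $T(a)$.

For a closed half-edge this is immediate. If $v$ is susceptible, then so is everyone who reaches $v$. Their half-edges are therefore dormant, and $v$ becomes infected exactly when one of these is the receiver. Finally, an open half-edge is dormant exactly when its owner is susceptible.

We may assume that $\omega$ is an integer. Put

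$$x_k=\sqrt{1-2k/L}.$$

Write $o_{\mathbb P}(k)$ for any error $e_k$ such that $\max_{\omega\le k\le\tau}|e_k|/k\to0$ in probability. An empty maximum is zero.

**Lemma.** *Fix $j\ge0$. Let $N_k$ be the number of dormant half-edges of weight $j$ after $k$ steps. Then*

$$N_k=N_0\,x_k^{\,j}+o_{\mathbb P}(k).$$

*The same holds if $N_k$ counts dormant individuals of weight $j$.*

**Proof.** For $j=0$, $N_k$ is constant. Let $j\ge1$. By the observation, on $\{\tau>k\}$,

$$
\mathbb E[N_{k+1}\mid\text{past}]=\Bigl(1-\frac{j}{L-2k-1}\Bigr)N_k. \tag{3}
$$

Also $0\le N_k-N_{k+1}\le nj+1$. Indeed, a step infects at most $n$ individuals. Apart from the receiver, any half-edge lost from the count is an open half-edge of one of them, and that owner has degree at most $j$.

Fix $\eta\in(0,\frac12)$, and let $k_\eta$ be the last $k$ with $x_k\ge\eta$. For $k\le k_\eta$, compare

$$
\pi_k:=\prod_{i=0}^{k-1}\Bigl(1-\frac j{L-2i-1}\Bigr)
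\qquad\text{with}\qquad
x_k^{\,j}=\prod_{i=0}^{k-1}\Bigl(1-\frac2{L-2i}\Bigr)^{j/2}.
$$

Here $L-2i\ge\eta^2L$. So for large $m$ all factors lie in $[0,1]$, and corresponding factors differ by $O(L^{-2})$. Hence $\pi_k=x_k^{\,j}+O(1/L)$, and in particular $\pi_k\ge\eta^j/2$.

By (3), $M_k=N_{k\wedge\tau}/\pi_{k\wedge\tau}$ is a martingale for $k\le k_\eta$. Before $\tau$, its increments are $(N_{k+1}-\mathbb E[N_{k+1}\mid\text{past}])/\pi_{k+1}$, which are bounded by $b=2(nj+1)/\eta^j$. By Azuma–Hoeffding,

$$
\mathbb P\bigl(|M_k-N_0|>\eta k\text{ for some }k\in[\omega,k_\eta]\bigr)\le\sum_{k\ge\omega}2e^{-\eta^2k/(2b^2)}\longrightarrow0.
$$

Since $N_0=O(L)$, whp $|N_k-N_0x_k^{\,j}|\le2\eta k$ for all $\omega\le k\le\tau\wedge k_\eta$.

If $k_\eta<k\le\tau$, then $k\ge3L/8$. By monotonicity and the bound at $k_\eta$, both $N_k$ and $N_0x_k^{\,j}$ then lie between $0$ and $N_0x_{k_\eta}+\eta L$. As $x_{k_\eta}\to\eta$, their difference is at most $\eta k$ times a constant that does not depend on $\eta$. Since $\eta$ is arbitrary, the lemma follows. ∎

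## 4. Proof of (b) and (c)

Assume $R_*>1$. Then $p>0$, so $\mathbb P(C\ge1)>0$ and $\rho>0$.

### Step 1: the constants

Let $J\ge1$ be the weight of a typical half-edge. Put $q_j=\mathbb P(J=j)$ and $F(x)=\mathbb E x^{J-1}$.

Note that $c(g)=\#\{h\ne g:g\in T(h)\}$. Hence $\sum_gc(g)=\sum_h(|T(h)|-1)$ in every household, and (1) gives $\mathbb E(J-1)=R_*>1$. By convexity, $F$ has a unique fixed point $x_*\in[0,1)$, and

$$F(x)>x\ \text{ on }[0,x_*),\qquad F(x)<x\ \text{ on }(x_*,1).$$

The set $T(v)$ does not depend on the arcs leaving $v$. Given the degrees, it is therefore independent of which half-edges of $v$ are open. Thus $F(x)=1-p+p\,\mathbb E x^{\tilde W-1}$, that is,

$$F(1-p+ps)=1-p+pf_{\tilde B}(s).$$

Since $x_*=F(x_*)\ge1-p$, it follows that $x_*=1-p+p\xi$. Therefore

$$
z=1-f_B(\xi)=1-\mathbb E\,x_*^{W}>0. \tag{4}
$$

We next show that if $\tau\ge\omega$, then $x_\tau$ is close to $x_*$. Fix $\varepsilon\in(0,1-x_*)$.

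Let $N_k^j$ count the dormant half-edges of weight $j$. Only one household is infected initially, so $N_0^j/L\to q_j$, uniformly in the seed. Counting unpaired half-edges gives

$$
A_k+\sum_jN_k^j=L-2k=Lx_k^2. \tag{5}
$$

### Step 2: the exploration does not stop early

By (5), $A_k=A_0+\sum_j(N_0^j-N_k^j)-2k$. Fix $\ell$, and discard $A_0$ and the terms with $j>\ell$, all of which are nonnegative. The lemma and the identity $L=2k/(1-x_k^2)$ give

$$
A_k\ge2k\bigl(\Phi_\ell(x_k)-1\bigr)+o_{\mathbb P}(k),
\qquad
\Phi_\ell(x):=\sum_{j\le\ell}q_j\,\frac{1-x^j}{1-x^2}. \tag{6}
$$

Each fraction extends continuously to $[0,1]$, with value $j/2$ at $x=1$. As $\ell\to\infty$,

$$
\Phi_\ell(x)\uparrow\frac{1-xF(x)}{1-x^2}\quad(x<1),\qquad \Phi_\ell(1)\uparrow\frac{1+R_*}{2}.
$$

The limit exceeds $1$ throughout $(x_*,1]$. So the increasing open sets $\{\Phi_\ell>1\}$ cover the compact interval $[x_*+\varepsilon,1]$. Hence $\Phi_\ell\ge1+\delta$ on this interval for some $\ell$ and some $\delta>0$.

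Now take $k=\tau$ in (6). Since $A_\tau=0$,

$$\mathbb P(\tau\ge\omega,\ x_\tau\ge x_*+\varepsilon)\to0.$$

### Step 3: the exploration does not stop late

Put $y=x_*-\varepsilon$. We claim that $\mathbb P(x_\tau<y)\to0$, and may assume $y>0$.

Since $\sum_jq_jy^j=yF(y)>y^2$, there is an $\ell$ with $\sum_{j\le\ell}q_jy^j>y^2$. Let $k$ be the first integer with $x_k\le y$. Then $x_k\to y$, and $k\ge\omega$ for large $m$. On $\{\tau\ge k\}$, (5) and the lemma give

$$
0\le \frac{A_k}{L}\le y^2-\sum_{j\le\ell}q_jy^j+o_{\mathbb P}(1).
$$

The constant on the right is negative. Hence $\mathbb P(\tau\ge k)\to0$, which proves the claim.

### Step 4: counting the susceptibles

Apply the lemma to individuals, at $k=\tau$. By Steps 2 and 3, on $\{\tau\ge\omega\}$ the proportion of individuals who have weight $j$ and escape infection is

$$\mathbb P(W=j)\,x_*^j+o_{\mathbb P}(1).$$

The proportion of all individuals with weight above $\ell$ tends to $\mathbb P(W>\ell)$, which is arbitrarily small for large $\ell$. So we may sum over $j$ and use (4). Since $\hat Z>\omega$ implies $\tau\ge\omega$, we obtain, for every $\varepsilon>0$,

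$$
\mathbb P\Bigl(\hat Z>\omega,\ \Bigl|\frac Z{mn}-z\Bigr|>\varepsilon\Bigr)\to0. \tag{7}
$$

As $\hat Z\ge Z/n$, this implies

$$
\mathbb P(\omega<\hat Z\le zm/2)\to0. \tag{8}
$$

Thus $\mathbb P(\hat Z>\omega)=\mathbb P(\hat Z>zm/2)+o(1)$ for every admissible $\omega$. By (a), the left side tends to $\rho$ if $\omega$ grows slowly enough. It therefore does so for every admissible $\omega$. This proves (b), and (7) then gives (c). ∎

## 5. The other formulations in [1]

The theorem is now proved. This section translates it into the remaining forms used in [1].

### The original conditioning event

Suppose, as in [1], that $\operatorname{Var}D<\infty$ and $R_*>1$. Fix a regular degree sequence whose total household degrees satisfy $\sum_{i\le m}H_i^2=O(m)$. This holds almost surely, and for every degree sequence admitted in [1]. Choose $\kappa\ge2$ that bounds, for all large $m$, the mean total degree of the seed's household and of the household of $g_1$.

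Let $t_m=\lfloor2\log\log m/\log R_*\rfloor$, and let $V_t$ be the number of households infected in generation $t$. The conditioning event in [1, §6.5.2] is

$$G=\{V_{t_m}>\log m,\ U<(\log m)^\beta\}.$$

Here $U$ is the total size of generations $0,\dots,t_m+1$ of an auxiliary branching process whose mean initial size and offspring mean are at most $\kappa$. Thus $\mathbb EU\le2\kappa^{t_m+2}=(\log m)^{O(1)}$. The constant $\beta$ is chosen so that the condition on $U$ holds whp, which Markov's inequality allows.

**Corollary.** *We have $\mathbb P(G)\to\rho$, and given $G$, $Z/(mn)\to z$ in probability and in mean. Given $G$, an individual chosen uniformly from those still susceptible at generation $t_m$ is eventually infected with probability tending to $z$.*

**Proof.** Any two of the seed, $g_1,g_2,\dots$ share a household with probability $O(1/m)$. So the coupling (2) holds whp with $K=\lfloor m^{1/3}\rfloor$.

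Use $c(\text{seed}),c(g_1),\dots$, in breadth-first order, as the offspring numbers of a branching process. Its offspring means are at most $\kappa$. By Markov's inequality, whp its generations $1,\dots,t_m$ contain at most $K$ individuals in total. Our exploration is breadth-first, so with $k_t=V_1+\dots+V_t$ we have whp

$$k_{t_m}\le K,\qquad V_{t+1}=A_{k_t}\quad(0\le t<t_m).$$

Take $\omega=\lfloor\sqrt{t_m}\rfloor$ and $r=R_*^{3/4}$, and choose $\ell$ with $2\Phi_\ell(1)>1+r$. Since $x_k\to1$ uniformly for $k\le K$, (6) shows that whp $A_k\ge(r-1)k$ for all $\omega\le k\le\tau\wedge K$.

Now suppose $\hat Z>\log m$, and discard events of probability $o(1)$. By (8), $\tau>K$. So no generation up to $t_m$ is empty, and $k_t\ge t$. Consequently $k_{t+1}=k_t+A_{k_t}\ge rk_t$ for $\omega\le t<t_m$, and

$$V_{t_m}\ge(r-1)\,r^{\,t_m-1-\omega}=(\log m)^{3/2+o(1)}>\log m.$$

Conversely, $G\subseteq\{\hat Z>\log m\}$. The two events therefore differ by probability $o(1)$, and the first assertions follow from (b) and (c).

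Finally, the number $Z'$ of individuals infected by generation $t_m$ is whp at most $n(K+1)=o(m)$. Hence the last probability in the corollary is

$$\mathbb E\Bigl[\frac{Z-Z'}{mn-Z'}\Bigm|G\Bigr]\to z.\qquad∎$$

### A prescribed seed

The proof of (7) applies to any seed. For a fixed individual as seed, the theorem therefore holds with $C$ replaced by $c(\text{seed})$. The new $\rho$ may be zero, and (c) requires it to be positive.

### Conditioning the network

The theorem also holds given any events that depend only on the degrees and the pairing and have probability bounded away from zero.

To see this, run the proof of (a) from two independent seeds in turn, for at most $K$ steps each and with separate samples $g_i$. Whp all $2K+2$ households are distinct. So the proportion of seeds giving $\hat Z=K$ has first and second moments tending to $\mathbb P(\hat Y=K)$ and its square. It therefore converges in probability, and (a) survives the conditioning. So does (7), and (b) and (c) were deduced from these two statements.

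In particular, we may condition on an even total degree, for those $m$ where this is possible. If $\operatorname{Var}D<\infty$, we may also exclude loops and multiple edges. Indeed, their absence has probability bounded away from zero when the sum of the squared degrees is $O(L)$ [17].
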